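\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\def\p{\partial}
\def\eps{\varepsilon}
\def\ka{\kappa}
\def\mr{\mathbb R}
\def\loc{\operatorname{loc}}
\def\supp{\operatorname{supp}}
\def\mca{\mathcal A}
\def\mcb{\mathcal B}
\def\mck{\mathcal K}
\def\mcq{\mathcal Q}
\def\mcs{\mathcal S}
\def\mct{\mathcal T}
\def\mcv{\mathcal V}
\def\mcw{\mathcal W}
\def\mcy{\mathcal Y}

\begin{document}
\title[Triple Interactions by Energy Estimates]{The Triple Interaction of Semilinear Conormal Waves by Energy Estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short, self-contained proof of S\'a Barreto's theorem on the leading singularity produced by three transversal conormal waves, for any smooth nonlinearity and in two or more space dimensions. The solution is written as a sum of third differences with respect to dyadic pieces of the waves, and each difference is bounded with the energy inequality.
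\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Bony \cite{Bo1} proved that two transversal conormal waves of a semilinear wave equation $Pu=f(y,u)$ cross without producing new singularities. Three waves behave differently. Rauch and Reed \cite{RR} gave examples in which a new wave appears on the characteristic cone $\mcq$ issuing from the set $\Gamma$ where the three meet. Melrose and Ritter \cite{MR} and Bony \cite{Bo2} proved that nothing worse happens: the solution is conormal to the three hypersurfaces and to $\mcq$. Other proofs and extensions are due to Chemin \cite{Ch}, Beals \cite{Be1} and S\'a Barreto \cite{SB0}.

The strength of the new wave was found by Beals for a cubic model (see \cite{Be2} and the account in \cite{SW}), by S\'a Barreto and Wang \cite{SW} for polynomial nonlinearities in two space dimensions, and by S\'a Barreto \cite{SB} in general. To leading order, it is the linear response to the product of the three waves, multiplied by the value of $\p_u^3f(y,u)$ on $\Gamma$.

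Our aim is a simpler proof of this last result. The proof in \cite{SB}, the only one we know, expands the nonlinearity in anisotropic Sobolev spaces of fractional order. It must establish their algebra and mapping properties and control their dependence on coordinates. It also draws on Piriou's factorization of conormal distributions, a convolution lemma from \cite{SW}, the calculus of paired Lagrangian distributions, and the theorem of Melrose, Ritter and Bony. We use none of these. We write $u$ as an exact sum of averages of solutions of linear equations, and estimate those by commuting vector fields through the energy inequality. The conormality of $u$ comes out of the same estimate.

Several of the ideas have a history. Differentiating the solution with respect to the amplitudes of the waves is the higher order linearization of Kurylev, Lassas and Uhlmann \cite{KLU}, carried out about a nonzero smooth solution in \cite{SUW}. Those papers study the singularities of the derivatives; here the derivatives are summed to recover $u$ itself, in the spirit of Meyer's telescoping series \cite{Me}. The commutator method is Bony's \cite{Bo1}. Normal forms for the four hypersurfaces, and the splitting of a source into pieces adapted to different families of vector fields, follow \cite{MR}. Vector fields with singular coefficients appear in \cite{Bo2,Ch,MR}, and recovering a missing vector field from the equation is an idea of Beals \cite{Be1}.

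\section{The Framework of the Problem}

Let $\Omega\subset\mr^n$, $n\geq3$, be open, and let $P$ be a second order strictly hyperbolic operator with smooth coefficients and time function $t$. Its second order coefficients define a quadratic form $p$ of signature $(+,-,\dots,-)$ on covectors, and hence a Lorentzian metric. We write $J^\pm(K)$ for the causal future and past of $K$. As in \cite{SB}, $\Omega$ is convex enough for $P$ to have a forward fundamental solution $E_+$; precisely, $J^+(K)\cap J^-(K')$ is compact when $K$ and $K'$ are.

Let $\Sigma_1,\Sigma_2,\Sigma_3$ be closed smooth characteristic hypersurfaces, meeting transversally in $\Gamma_{ij}=\Sigma_i\cap\Sigma_j$ and $\Gamma=\Sigma_1\cap\Sigma_2\cap\Sigma_3$. The future null geodesics orthogonal to $\Gamma$ sweep out $\mcq$, which is the projection of the forward flow-out of $N^*\Gamma\cap\{p=0\}$. When working near $q\in\Gamma$ we keep only the geodesics that start near $q$.

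Let $B^s$ be the local Besov space $B^s_{2,\infty}$. For a hypersurface $\Sigma$, let $IB^s(\Sigma)$ consist of the distributions that stay in $B^s$ under all products of smooth vector fields tangent to $\Sigma$. H\"ormander's conormal spaces are $I^\ell(\Omega,\Sigma)=IB^{-\ell-n/4}(\Sigma)$. If $\Sigma=\{x_1=0\}$, a compactly supported distribution is in $IB^s(\Sigma)$ exactly when its Fourier transform in $x_1$ is a symbol of order $-s-\frac12$; see \cite[\S18.2]{H}.

Let $v=v_1+v_2+v_3$, where $v_j$ is real and conormal to $\Sigma_j$, and $Pv_j=0$. Let $F(y,u)=\mcy(y)f(y,u)$, where $f\in C^\infty$ and $\mcy\in C_0^\infty(\Omega)$ vanishes for $t<-1$. We consider a solution $u\in H^s_{\loc}(\Omega)$, $s>\frac n2$, of $Pu=F(y,u)$ with $u=v$ for $t<-1$, that is,
\begin{equation}\label{eq}
u=v+E_+F(y,u).
\end{equation}

The interaction at $q\in\Gamma$ is understood to be a first one:
\begin{equation}\label{first}
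J^-(q)\cap\Gamma\cap\supp\mcy\subset\{q\}.
\end{equation}
This is implicit in \cite{SB}, where only the three given waves arrive at $q$ and $\mcq\setminus\Gamma$ is a smooth hypersurface near $\Gamma$. It holds at every $q\in\Gamma$ if no timelike curve meets any $\Sigma_j$ twice. That is the case when each $\Sigma_j$ divides $\Omega$ into a past and a future, as in all the examples of \cite{SB}. Indeed, a causal curve joining two points of such a hypersurface is one of its null generators, and the three generators through $q$ are distinct.

\section{Statement of the Main Result}

Fix $q\in\Gamma$ and put $v_T=\tilde v_1\tilde v_2\tilde v_3$, where $\tilde v_j$ is any distribution near $q$ that is conormal to $\Sigma_j$, of the same order as $v_j$, and has the same principal symbol as $v_j$ over $\Gamma$. One choice is $\tilde v_j=v_j$. The product-type distribution $v_T$ of \cite{SB} is the choice in which the symbols are frozen at $\Gamma$ in some system of coordinates.

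\begin{theorem}[S\'a Barreto \cite{SB}]\label{main}
Let $v_j\in I^{m-\frac n4+\frac12}(\Omega,\Sigma_j)$, with $m<-\frac12(n+7)$. Let $u$ solve \eqref{eq}, and let $q\in\Gamma$ satisfy \eqref{first}. Then the restriction of $(\p_u^3F)(y,u(y))$ to $\Gamma$ is smooth near $q$. Let $\gamma$ be a smooth function, supported in a small neighborhood of $q$, which agrees with this restriction on $\Gamma$ near $q$. Then $q$ has a neighborhood $\Omega_q$ such that, in $\Omega_q'=\Omega_q\setminus(\Sigma_1\cup\Sigma_2\cup\Sigma_3)$,
\[
u\in I^{3m-\frac n4}(\Omega_q',\mcq),\qquad u-E_+(\gamma v_T)\in I^{3m-\frac n4-1}(\Omega_q',\mcq).
\]
\end{theorem}

We make three comments on the statement.
\begin{enumerate}
\item Near $q$, the cone $\mcq$ meets $\Sigma_j$ only where it is tangent to it. So the part of $N^*\mcq$ outside the $N^*\Sigma_j$ and $N^*\Gamma$, which is the microlocal region considered in \cite{SB}, is exactly the part lying over $\Omega_q'$.
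\item The coefficient $\gamma$ includes the factor $\mcy$, which \cite{SB} suppresses in the statement and keeps in the proof.
\item The remainder is one full order lower, as asserted in \cite{SB}. The Sobolev estimate written out there gains less than half a derivative; the proof below gives the full order.
\end{enumerate}

Section \ref{outline} describes the proof. Section \ref{spaces} contains the linear estimate on which it rests, and Section \ref{proof} proves the theorem. A normal form is verified in the appendix.

\section{Outline of the Proof of Theorem \ref{main}}\label{outline}

Put $\sigma=-m-\frac12$, so that $\sigma>\frac n2+3$. The hypothesis is that $v_j\in IB^\sigma(\Sigma_j)$. We must show that, off the $\Sigma_j$,
\begin{equation}\label{goal}
u\in IB^{3\sigma+\frac32}(\mcq),\qquad u-E_+(\gamma v_T)\in IB^{3\sigma+\frac52}(\mcq).
\end{equation}

Cut the waves into dyadic frequency pieces and switch the pieces on in turn. Apart from solutions in which one wave is smooth, $u$ becomes a sum of third differences. Each is an average of a third derivative $u_{123}$ of the solution, taken along perturbations $h_1,h_2,h_3$ of the three waves whose lowest frequency is $\mu$. If $F_l$ is $\p_u^lF$ evaluated at the perturbed solution, then
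\[
(P-F_1)u_{123}=F_3u_1u_2u_3+F_2(u_1u_{23}+u_2u_{13}+u_3u_{12}).
\]
There is no Taylor remainder.

Normalize $h_j$ to have size one in $L^2$. It lives within $\mu^{-1}$ of $\Sigma_j$, while $u_j-h_j=O(\mu^{-1})$ and $u_{ij}=O(\mu^{-2})$. So the right side is $\gamma h_1h_2h_3$, up to terms smaller by $\mu^{-1}$. On this source $E_+$ gains $\mu^{-1}$ because of its frequency, and $\mu^{-1/2}$ because it acts only for a time $\mu^{-1}$. Undoing the normalization gives $\mu^{-3\sigma-3/2}$, as \eqref{goal} requires.

These bounds must survive differentiation along vector fields tangent to $\mcq$. Two of the hypersurfaces and the cone are preserved by a pair of commuting dilations, which pass through $P$. The one remaining tangent field is recovered from the equation. Every direction at $\Gamma$ avoids one of the three hypersurfaces, so a conic partition of unity reduces everything to this case.

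\section{Spaces of Distributions}\label{spaces}

\subsection{Coordinates and Commutators}
We use coordinates $y=(x,z)\in\mr^3\times\mr^{n-3}$ centered at $q$. We write $\p_j=\p_{x_j}$, and $\p$ for any coordinate derivative. The letter $L$ denotes a differential operator of order at most one with smooth coefficients. Put
\begin{gather*}
a=x_1,\quad b=x_2,\quad c=\tfrac12(x_3-x_1-x_2),\quad Q=c^2-ab,\\
X=2a\p_a+c\p_c,\quad Y=2b\p_b+c\p_c,\quad P_0=\p_c^2-4\p_a\p_b,\quad \mct=\{X,Y,\p_z\}.
\end{gather*}
The form $4Q=\sum x_j^2-2\sum_{i<j}x_ix_j$ is symmetric in $x_1,x_2,x_3$.

\begin{prop}\label{normal}
The coordinates can be chosen so that $\Sigma_j=\{x_j=0\}$, each $x_i+x_j$ with $i\neq j$ is a time function, and the null geodesics orthogonal to $\Gamma$ fill $\{Q=0\}$. In such coordinates, for any ordering of the indices,
\[
P=\lambda P_0+\sum_{T\in\mct}L_TT+L,\qquad\lambda\in C^\infty,\ \lambda\neq0.
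\]
\end{prop}

The proof is in the appendix. With $\tau=x_1+x_2+x_3$ we have $\mcq=\{Q=0,\ \tau\geq0\}$.

We work in a small open solid cone $D$ with base in $\{\tau=-\delta\}$, spacelike lateral boundary, and vertex slightly above $q$. The $\Gamma_{ij}$ are spacelike. So if the lateral boundary is close enough to the backward light cone of $q$, the $\Sigma_j$ are pairwise disjoint in $\overline D\cap\{\tau\leq-\delta/2\}$. \emph{Sources in $D$ always vanish for $\tau<-3\delta/4$.}

Let $E$ denote any entry of the forward fundamental solution of a square system $P\operatorname{Id}+L$, where $L$ is now a matrix. We use two standard facts; see \cite[\S23.2]{H}. First, $E$ maps $H^s$ to $H^{s+1}$ locally, and so by interpolation maps $B^s$ to $B^{s+1}$. Second, for any time function $\tau'$ and compact $K\subset D$, there is a compact $K'\subset D$ such that
\begin{equation}\label{energy}
\|Eg\|_{H^1(K)}\leq C\int\|g\|_{L^2(K'\cap\{\tau'=s\})}\,ds.
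\end{equation}
This energy inequality also holds with a bounded potential added to $P$.

For $J\subset\{1,2,3\}$, let $\mcw_J$ consist of $x_j\p_j$ for $j\in J$, of $\p_l$ for $l\notin J$, and of the $\p_z$.

\begin{lemma}\label{commute}
Let $\mcw$ be $\mct$, or $\mcw_J$ with $|J|\leq2$. For $W\in\mcw$, the operator $WE$ is a finite sum of operators $E'W'$ and $E'\ka$, with $W'\in\mcw$ and $\ka\in C^\infty$. The same holds on compact subsets of $\Omega$ for generators of the vector fields tangent to one or two of the $\Sigma_j$. Moreover, $E_+\p$ is a finite sum of operators $\p^\beta E'$ with $|\beta|\leq1$.
\end{lemma}
\begin{proof}
In each case
\begin{equation}\label{form}
P=\lambda P'+\sum_{W\in\mcw}L_WW+L,\qquad\lambda\neq0.
\end{equation}
Here $P'=P_0$ for $\mct$. Since the $\Sigma_j$ are characteristic, we can take $P'=0$ if $|J|\leq1$, and $P'=\p_i\p_j$ if $J=\{i,j\}$. In the last case $\lambda\neq0$ because independent null covectors are not orthogonal. The fields of $\mcw$ commute, and $[P',W]$ is a constant multiple of $P'$. Hence
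\[
[P,W]=\ka_WP+\sum_{W'\in\mcw}L_{WW'}W'+L.
\]
This property is local and depends only on the $C^\infty$ span of $\mcw$, so it also holds in the global case. It shows that if $(P+L)w=g$, then $w$ and the $Ww$ together solve a system of the same kind, with sources $g$ and $Wg+\ka_Wg$.

For the last assertion, write $[P,\p_{y_j}]=\sum_{l\geq1}\p_{y_l}L_{lj}+L_{0j}$ and solve $Pw_l+\sum_{j\geq1}L_{lj}w_j=g_l$ for $0\leq l\leq n$. Then $P(w_0+\sum\p_{y_j}w_j)=g_0+\sum\p_{y_l}g_l$.
\end{proof}

\subsection{Vector Fields Tangent to the Four Hypersurfaces}
Let $\mck$ be the ring of smooth functions of $x\neq0$ that are homogeneous of degree zero, and let $\mcs$ be the ring generated by $\mck$ and $C^\infty$. Let $\mcv$ consist of the $\p_z$ and of all fields
\[
V=\textstyle\sum_j\ka_jx_j\p_j\quad\text{with}\quad\ka_j\in\mck,\quad VQ\in Q\mck.
\]
These fields preserve $\mcs$, have bounded divergence, and commute with dilations of $x$. Each $[\p,V]$ is a $\mck$-combination of coordinate derivatives. The radial field $R=\sum x_j\p_j$ belongs to $\mcv$. Put $Z=|x|^{-1}Q\p_c$.

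\begin{lemma}\label{span}
Every $V\in\mcv$ other than the $\p_z$ is a $\mck$-combination of $X,Y,Z$. If $\psi\in\mck$ vanishes near $\{x_3=0\}$, then $\psi X,\psi Y,\psi Z\in\mcv$.
\end{lemma}
\begin{proof}
We have $XQ=YQ=2Q$ and $ZQ=2c|x|^{-1}Q$, and all three fields send $a$ into $a\mck$ and $b$ into $b\mck$. This gives the second assertion. For the first, $V-\frac12\ka_1X-\frac12\ka_2Y=g\p_c$, where $2cg=\ka Q$ with $\ka\in\mck$. Then $\ka$ vanishes on $c=0$, so $\ka=2c|x|^{-1}\ka'$ with $\ka'\in\mck$. Hence $g\p_c=\ka'Z$.
\end{proof}

In particular, off the $\Sigma_j$, the set $\mcv$ locally spans all smooth fields tangent to $\{Q=0\}$.

\subsection{The Spaces and the Linear Estimate}
Let $\mu\geq1$ be a parameter. A \emph{word} is an operator
\[
\Pi=V_1\cdots V_k\,(\mu^{-1}W_1)\cdots(\mu^{-1}W_l),\qquad V_i\in\mcv,\quad W_i\in\mcw_{12},
\]
and its $k+l$ factors are its \emph{letters}. The $V_i$ act in $D\setminus\Gamma$. Since $\Gamma$ has codimension three, it can be ignored in the integrations by parts and Sobolev embeddings below.

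For $|J|\leq2$, let $\mca_J^{N,k}$ be the space of $g$ such that
\[
\Pi W_1'\cdots W_{N'}'g\in L^2_{\loc}(D)
\]
whenever $\Pi$ has at most $k$ letters, $N'\leq N$, and $W_i'\in\mcw_J$. We omit $J$ when it is empty, and omit $k$ for the intersection over all $k$. We say that a family is $O(A)$ in one of these spaces if each seminorm is at most $CA$, with $C$ independent of $\mu$ and of all other parameters. \emph{Bounded} means $O(1)$.

Expressing the last field in a seminorm through coordinate derivatives shows that, uniformly in $\mu$,
\begin{equation}\label{gain}
g,\p g\in\mca_J^{N,k}\ \Longrightarrow\ g\in\mca_J^{N+1,k},\qquad\text{and}\qquad\mca^{N+1,k}\subset\mca^{N,k+1}.
\end{equation}

\begin{lemma}\label{algebra}
\textup{(i)} Let $N>\frac n2$ and let $g$, possibly vector valued, be bounded in $\mca^{N,k}$. Then $\Pi g$ is bounded in $L^\infty_{\loc}$ for words of at most $k$ letters, and $\Phi(y,g)$ is bounded in $\mca^{N,k}$ for every smooth $\Phi$.

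\textup{(ii)} If $g=O(\mu^{-s})$ in $L^2_{\loc}$ and $g=O(\mu^M)$ in $\mca^0$ for some $M$, then $g=O(\mu^{-s'})$ in $\mca^0$ for every $s'<s$.
\end{lemma}
\begin{proof}
(i) The function $\p\Pi g$ is a combination, with bounded coefficients, of terms $\Pi'\p g$ in which $\Pi'$ is no longer than $\Pi$. Iterating the first order Sobolev embedding, we see that $\Pi\p^\alpha g$ lies in the same Lebesgue spaces as a function in $H^{N-|\alpha|}_{\loc}$. The chain rule and H\"older's inequality now apply exactly as they do for $H^N$.

(ii) For a letter $V$ and compactly supported $g$, integration by parts gives
\[
\|Vg\|\leq C_k\|g\|^{1-1/k}\Big(\sum_{i\leq k}\|V^ig\|\Big)^{1/k}
\]
in $L^2$. Apply this with $k$ large to one letter at a time, starting from the right.
\end{proof}

\begin{prop}\label{linear}
\textup{(i)} If $g=O(A)$ in $\mca_J^{N,k}$, then so are $E_+g$, $\p E_+g$ and $E_+\p g$.

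\textup{(ii)} Suppose that, for some $i\neq j$ and all words $\Pi$, we have $(1+\mu|x_i|+\mu|x_j|)\Pi g=O(A)$ in $L^2_{\loc}$. Then $E_+g$, $\p E_+g$ and $E_+\p g$ are $O(\mu^{-1/2}A)$ in $\mca^0$.

\textup{(iii)} Suppose that $w=w_0+E_+(\ka w)\in L^2_{\loc}$, where $\Pi\p^\alpha\ka$ is bounded in $L^\infty_{\loc}$ for all words and $|\alpha|\leq N$. If $w_0=O(A)$ in $\mca_J^{N,k}$, then so is $w$.
\end{prop}
\begin{proof}
By Lemma \ref{commute}, in (i) and (ii) we need only consider operators $\p^\beta E$ with $|\beta|\leq1$. By the same lemma, the fields from $\mcw_J$ and the letters $\mu^{-1}W$ can be moved to the right of $\p^\beta E$, keeping their order. It therefore suffices to prove the following, where $\nu$ is $1$ or $\mu$ and $\omega=1+\nu|x_i|+\nu|x_j|$.

\emph{Let $w$ be the forward solution of a system $(P+L)w=g$. If $\omega V_1\cdots V_lg=O(A)$ in $L^2_{\loc}$ for all $l\leq k$ and all fields in $\mcv$, then $V_1\cdots V_l\p^\beta w=O(\nu^{-1/2}A)$ for $l\leq k$ and $|\beta|\leq1$.}

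The three cones $\{|x_l|>|x|/2\}$ cover $\{x\neq0\}$. By a partition of unity in $\mck$ and symmetry, we may assume that $g$ is supported in the third. By Lemma \ref{span}, the hypothesis then holds for products of $X,Y,Z,\p_z$, and it suffices to prove the conclusion for such products. Since $[T,Z]\in\mck Z$ for $T\in\mct$, their order does not matter. We bound
\[
Z^lT^\alpha\p^\beta w,\qquad l+|\alpha|\leq k,\quad|\beta|\leq1,
\]
by induction on $l$, where $T^\alpha$ is a monomial in $\mct$.

For $l=0$, use Lemma \ref{commute} for $\mct$, and then \eqref{energy} with $\tau'=x_i+x_j$. The Cauchy--Schwarz inequality bounds the right side of \eqref{energy} by $C\nu^{-1/2}\|\omega g\|_{L^2(K')}$.

For $l>0$, use the following identities, which hold modulo vector fields with linear coefficients:
\begin{align*}
2Q\p_c\p_a&\equiv bcP_0+2c\p_aY-b\p_cX,\\
2Q\p_c\p_b&\equiv acP_0+2c\p_bX-a\p_cY,\\
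Q\p_c^2&\equiv-abP_0+c\p_c(X+Y)-XY.
\end{align*}
Divide by $|x|$, and eliminate $P_0w$ using Proposition \ref{normal} and the equation. We obtain
\[
Z\p^\beta w=\ka_0g+\sum_{|\alpha'|,|\beta'|\leq1}\ka_{\alpha'\beta'}T^{\alpha'}\p^{\beta'}w,\qquad\ka_0\in x_1\mcs+x_2\mcs,
\]
where the $\ka_{\alpha'\beta'}$ have entries in $\mcs$. For $\p^\beta=1$ or $\p_z$ this is immediate, with $\ka_0=0$. Now apply $Z^{l-1}T^\alpha$. The sum is controlled by the induction hypothesis. The first term is $O(\nu^{-1}A)$, because our fields preserve $x_1\mcs+x_2\mcs$, and $|x_1|+|x_2|\leq C\nu^{-1}\omega$ on the support of $g$. This proves (i) and (ii).

For (iii), we have $(P-\ka)(w-w_0)=\ka w_0$, so the energy inequality gives $w=O(A)$ in $L^2_{\loc}$. By (i) and \eqref{gain}, each use of the equation for $w$ gains one more field. We first gain the $k$ letters, and then the $N$ fields from $\mcw_J$.
\end{proof}

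Let $r$ be the least integer greater than $\frac n2$. Then $r+2<\sigma$.

\begin{prop}\label{nonlinear}
Let $w=w_0+E_+\Phi(y,w)$, with $\Phi$ smooth and $w$ possibly vector valued. Suppose that $w_0$ is bounded in $\mca^{r+2}$ and $w$ is bounded in $H^r_{\loc}$. Then $w$ is bounded in $\mca^{r+2}$, and $w-w_0$ is bounded in $\mca^{r+3}$.
\end{prop}
\begin{proof}
If $w$ is bounded in $\mca^{N,k}$ with $N\geq r$, then $w-w_0$ is bounded in $\mca^{N+1,k}\subset\mca^{N,k+1}$. This follows from Lemma \ref{algebra}(i), Proposition \ref{linear}(i) and \eqref{gain}. Starting from $\mca^{r,0}$, raise $N$ to $r+2$, and then use induction on $k$.
\end{proof}

\section{The Proof of Theorem \ref{main}}\label{proof}

\subsection{Reduction to a Local Problem}
Let $\chi=\chi(\tau)$ be smooth, equal to $0$ for $\tau\leq-3\delta/4$ and to $1$ for $\tau\geq-\delta/2$.

\begin{lemma}\label{local}
We have $u\in B^\sigma$. If $D$ is small enough, there are $v_j'\in v_j+IB^{\sigma+1}(\Sigma_j)$, defined near $\overline D$, such that
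\[
u=v_1'+v_2'+v_3'+E_+(\chi F(y,u))\quad\text{in }D.
\]
Off the $\Sigma_j$, the difference $E_+(\gamma v_T)-E_+(\chi\gamma v_T)$ is smooth in $D$, and $u$ and $E_+(\gamma v_T)$ are smooth in $D\cap\{\tau<0\}$.
\end{lemma}
\begin{proof}
For $s>\frac n2$, the space $B^s$ is closed under composition with smooth functions \cite[\S2.8]{BCD}. Iterating \eqref{eq} therefore gives $u\in B^\sigma$.

Let $K=\supp\mcy\cup\supp\gamma$ and $\Omega_-=\Omega\setminus J^+(\Gamma\cap K)$. This set is open and contains its own past. By \eqref{first} and compactness, a causal curve from $\Gamma\cap K$ to a point close to $q$ stays close to $q$. So $\Omega_-$ contains all points near $q$ with $\tau<0$.

In $\Omega_-$ we run Bony's argument. Suppose that $u$ stays in $B^\sigma$ under $k$ smooth fields tangent to all the $\Sigma_j$. Then so does $F(y,u)$. Split $F(y,u)$ into pieces whose supports meet at most two of the $\Sigma_j$, and apply Lemma \ref{commute} to each. We find that $w=u-v$ stays in $B^{\sigma+1}$ under $k$ such fields, so $u$ stays in $B^\sigma$ under $k+1$. By induction this holds for all $k$.

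The $\Sigma_j$ are disjoint near $\overline D\cap\{\tau\leq-\delta/2\}$, so there $w$ is a sum of elements of the $IB^{\sigma+1}(\Sigma_j)$. Now
\[
w=(1-\chi)w+E_+[P,\chi]w+E_+(\chi Pw)
\]
in a cone slightly larger than $D$. By Lemma \ref{commute}, the first two terms are sums of elements of the $IB^{\sigma+1}(\Sigma_j)$, and we add these to the $v_j$. The same argument applies to $w=E_+(\gamma v_T)$.
\end{proof}

From now on we write $v_j$, $F$, $\gamma$ for $v_j'$, $\chi F$, $\chi\gamma$, so that \eqref{eq} holds in $D$. We multiply $v_j$ and $\tilde v_j$ by a cutoff equal to one on $D$. If $D$ is small enough, $\gamma=\p_u^3F(y,u)$ on $\Gamma\cap D$, and the assumption on the principal symbols gives
\begin{equation}\label{symbols}
\tilde v_j-v_j\in IB^{\sigma+1}(\Sigma_j)+\sum_{l\neq j}x_l\,IB^\sigma(\Sigma_j).
\end{equation}

\subsection{The Dyadic Decomposition}
The map $w\mapsto w-E_+F(y,w)$ is smooth on $H^r(D)$. Its derivative at $u$ is a compact perturbation of the identity, and it is injective by the energy inequality. Hence the map has a smooth inverse $U$ near $v$, with $U(v)=u$. We may assume that the first three derivatives of $U$ are bounded.

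Let $\varphi\in C_0^\infty(-2,2)$ be even and equal to one on $[-1,1]$. Define $v_j^\mu$ by multiplying the Fourier transform of $v_j$ in $x_j$ by $\varphi(\xi/\mu)$, and put $v_j^\infty=v_j$. Then
\begin{equation}\label{close}
\|v_j-v_j^\mu\|_{H^r}\leq C\mu^{r-\sigma}\leq C\mu^{-2}.
\end{equation}

Fix a large $\mu_0$. For a box $\mcb=\prod_j[\mu_j,\mu_j']\subset[\mu_0,\infty]^3$, let $U(\mcb)$ be the third difference of the function $(\nu_1,\nu_2,\nu_3)\mapsto U(\sum v_j^{\nu_j})$ over the vertices of $\mcb$. This is additive in $\mcb$, and $U([\mu,\infty]^3)\to0$ as $\mu\to\infty$. For $\mu=2^k\mu_0$, the region between $[\mu,\infty]^3$ and $[2\mu,\infty]^3$ consists of three boxes:
\[
[\mu,2\mu]\times[\mu,\infty]^2,\qquad[2\mu,\infty]\times[\mu,2\mu]\times[\mu,\infty],\qquad[2\mu,\infty]^2\times[\mu,2\mu].
\]
Summing over all these boxes, we get
\begin{equation}\label{sum}
u=u_{\rm low}+\sum_\mcb U(\mcb).
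\end{equation}
Here $u_{\rm low}$ is a signed sum of seven solutions, in each of which at least one $v_j$ is replaced by the smooth function $v_j^{\mu_0}$.

Fix one of the boxes, and relabel the indices so that its bounded side is the third. For $\eps\in[0,1]^3$ and $J\subset\{1,2,3\}$, put
\begin{gather*}
h_j=\mu^\sigma(v_j^{\mu_j'}-v_j^{\mu_j}),\qquad v^\eps=\sum_j(v_j^{\mu_j}+\eps_j\mu^{-\sigma}h_j),\qquad u^\eps=U(v^\eps),\\
u_J=\mu^{|J|\sigma}\Big(\prod_{j\in J}\p_{\eps_j}\Big)u^\eps,\qquad F_l=(\p_u^lF)(y,u^\eps).
\end{gather*}
Then $U(\mcb)=\mu^{-3\sigma}\int_{[0,1]^3}u_{123}\,d\eps$. Differentiating the equation for $u^\eps$ gives
\begin{equation}\label{system}
\begin{gathered}
u_j=h_j+E_+(F_1u_j),\qquad u_{ij}=E_+(F_1u_{ij}+F_2u_iu_j),\qquad u_{123}=E_+(F_1u_{123}+\Theta),\\
\Theta=F_3u_1u_2u_3+F_2(u_1u_{23}+u_2u_{13}+u_3u_{12}).
\end{gathered}
\end{equation}

The three summands of $v^\eps$ have symbols bounded in $S^m$, and the third has frequencies at most $4\mu$. Each letter therefore preserves their symbol bounds, up to coefficients in $\mcs$. Since $r+2<\sigma$ and $m+3<-1$, it follows that $v^\eps$ and the $\mu^{-\sigma}h_j$ are bounded in $\mca^{r+2}$, and that $\Pi\p^\alpha v^\eps$ is bounded in $L^\infty$ for $|\alpha|\leq3$. Apply Proposition \ref{nonlinear} to the vector $(\mu^{-|J|\sigma}u_J)_J$, and then Lemma \ref{algebra}(i) to $\p^\alpha(u^\eps-v^\eps)$. We obtain
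\begin{equation}\label{crude}
u_J=O(\mu^{3\sigma})\ \text{in }\mca^r,\qquad\Pi\p^\alpha F_l=O(1)\ \text{in }L^\infty_{\loc}\ \text{for }|\alpha|\leq3\text{ and all words }\Pi.
\end{equation}

In particular, all $z$-derivatives of $F_3|_\Gamma$ are locally bounded. By \eqref{close}, $F_3$ converges uniformly to $\p_u^3F(y,u)$ at the rate $\mu^{-2}$. So the restriction of the limit to $\Gamma$ is smooth, which is the first assertion of the theorem; this step did not use $\gamma$. By interpolation,
\begin{equation}\label{coefficient}
\p_z^\beta(F_3-\gamma)|_\Gamma=O(\mu^{-1})\quad\text{locally uniformly, for every }\beta.
\end{equation}

\subsection{The Estimate for One Box}
Define $\tilde h_j$ from $\tilde v_j$ as $h_j$ was defined from $v_j$, and put $G=\gamma\tilde h_1\tilde h_2\tilde h_3$.

\begin{prop}\label{box}
Uniformly in $\eps$,
\[
u_{123}=O(\mu^{-3/2})\ \text{in }\mca^0,\qquad u_{123}-E_+G=O(\mu^{-3/2})\ \text{in }\mca^1.
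\]
\end{prop}
\begin{proof}
All the estimates are local. We insert cutoffs in $C_0^\infty(D)$ without comment, so that functions can be regarded as defined on $\mr^n$.

\emph{Step 1: the incoming pieces.} Let $\|g\|_{(j)}$ be the $L^2$ norm in $x_j$ of the supremum of $|g|$ over all the other variables. Let $\Lambda$ range over products of fields from $\mcw_j$, together with $\mu^{-1}\p_3$ if $j=3$. We call $g$ a \emph{$j$-profile of size $A$} if $\|\Lambda g\|_{(j)}=O(A)$ for every $\Lambda$. We call it \emph{concentrated} if also $\|(\mu x_j)^l\Lambda g\|_{(j)}=O(A)$ for every $l$.

Any word applied to $g$ is bounded pointwise by a finite sum of terms $C|\Lambda g|$. So Leibniz's rule and Fubini's theorem give the following product rule. \emph{Suppose that all $\Pi\ka$ are uniformly bounded, that $g_j$ is a $j$-profile of size $A_j$, and that two of the $g_j$ are concentrated. Then $\ka g_1g_2g_3$ satisfies the bound in Proposition \ref{linear}\textup{(ii)} with $A=A_1A_2A_3$.}

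The symbol of $\mu^{-\sigma}h_j$ is bounded in $S^{-\sigma-1/2}$ and supported in $|\xi|\geq\mu$. Dividing it by $i\xi$, we can write $h_j=\p_jH_j$. By Plancherel's theorem and Sobolev embedding in the other variables, $h_j$ is a concentrated profile of size $1$, and $H_j$ and $x_jh_j$ are concentrated profiles of size $\mu^{-1}$. Integrating the symbol gives $\Lambda H_j=O(\mu^{-1/2})$ in $L^\infty$. The same holds for $\tilde h_j=\p_j\tilde H_j$.

\emph{Step 2: the first derivatives.} Put $e_j=u_j-h_j$. Then
\[
e_j=E_+\big(\p_j(F_1H_j)-(\p_jF_1)H_j\big)+E_+(F_1e_j).
\]
By \eqref{crude} and Proposition \ref{linear}(i) and (iii),
\begin{equation}\label{ej}
e_j=O(\mu^{-1})\quad\text{in }\mca_j^2.
\end{equation}
Let $\bar e_1=e_1(x_1,0,0,z)$, and define $\bar e_2$ and $\bar e_3$ likewise. The bound \eqref{ej} controls two derivatives of $e_1$ in $(x_2,x_3)$, together with any number in $z$. Since $H^2(\mr^2)\subset C^{3/4}$,
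\begin{equation}\label{holder}
\|e_1\|_{(1)}+\big\||(x_2,x_3)|^{-3/4}(e_1-\bar e_1)\big\|_{(1)}=O(\mu^{-1}),
\end{equation}
and similarly for the other indices.

Moreover, $\bar e_j$ is a $j$-profile of size $\mu^{-1}$. Indeed, $x_j\p_j$ agrees with $R\in\mcv$ on the $x_j$-axis, and $[\p_l,R]=\p_l$. So the same embedding applies to $R^k\p_z^\beta e_j$, and for $j=3$ to $R^k\p_z^\beta(\mu^{-1}\p_3)^le_3$.

\emph{Step 3: the second derivatives.} We claim that
\begin{equation}\label{second}
u_3u_{12}=O(\mu^{-7/4})\quad\text{in }L^2.
\end{equation}
The argument is symmetric in the indices, so it also covers $u_1u_{23}$ and $u_2u_{13}$. We use the one-dimensional trace inequality in the form
\begin{equation}\label{trace}
\|gg'\|_{L^2}\leq C\|g\|_{L^2}^{1/2}\|\p_jg\|_{L^2}^{1/2}\|g'\|_{(j)}.
\end{equation}
Since $\|u_3\|_{(3)}=O(1)$, it suffices to show that $u_{12}$ is $O(\mu^{-2})$ in $L^2$ and $O(\mu^{-3/2})$ in $\mca_{12}^{1,0}$. By Proposition \ref{linear}(iii), it is enough to prove these two bounds for $E_+(F_2u_1u_2)$. Expand $u_1u_2=(h_1+e_1)(h_2+e_2)$.

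Put $g=F_2H_1H_2$. By Leibniz's rule and \eqref{form},
\[
F_2h_1h_2=\p_1\p_2g+\sum_{|\alpha|\leq1}\p^\alpha g_\alpha=P(\lambda^{-1}g)+\sum_{|\alpha|\leq1}\p^\alpha g'_\alpha.
\]
Each $g_\alpha$ and $g'_\alpha$ is a sum of terms $\ka(\p^\beta F_2)(\Lambda H_1)(\Lambda'H_2)$, with $\ka$ smooth and $|\beta|\leq2$. These terms and $g$ are $O(\mu^{-2})$ in $\mca_{12}^{1,0}$. Hence so is $E_+(F_2h_1h_2)$, by Proposition \ref{linear}(i).

Next,
\[
F_2e_1h_2=\p_2(F_2e_1H_2)-\p_2(F_2e_1)H_2.
\]
The functions $F_2e_1H_2$ and $\p_2(F_2e_1)H_2$ are $O(\mu^{-2})$ in $L^2$, by \eqref{ej} and \eqref{trace}. They are $O(\mu^{-3/2})$ in $\mca_{12}^{1,0}$, by \eqref{ej} and the $L^\infty$ bound for $\Lambda H_2$. The term $F_2h_1e_2$ is treated in the same way. Finally, $F_2e_1e_2=O(\mu^{-2})$ in $\mca_{12}^{1,0}$, by \eqref{ej}, \eqref{holder} and \eqref{trace}. Proposition \ref{linear}(i) now gives the two bounds, and \eqref{second} follows.

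\emph{Step 4: the third derivative.} Write $\Theta=G+\Theta'+\Theta''$, where
\[
\Theta'=(F_3h_1h_2h_3-G)+F_3(\bar e_1h_2h_3+h_1\bar e_2h_3+h_1h_2\bar e_3).
\]
Then $\Theta''$ consists of terms such as $F_3(e_1-\bar e_1)h_2h_3$, terms with at least two factors $e_j$, and terms such as $F_2u_3u_{12}$. By \eqref{holder}, \eqref{second} and the concentration of the $h_j$, it is $O(\mu^{-7/4})$ in $L^2$. By \eqref{crude} and the product rule, it is polynomially bounded in $\mca^0$. So Lemma \ref{algebra}(ii) gives $\Theta''=O(\mu^{-3/2})$ in $\mca^0$.

The product rule applies to each part of $\Theta'$ with $A=\mu^{-1}$. For the terms containing $\bar e_j$ this follows from Step 2. For the first part, write
\[
F_3-\gamma=(F_3-\gamma)|_\Gamma+\sum_jx_j\ka_j,\qquad\ka_j=\int_0^1\big(\p_j(F_3-\gamma)\big)(sx,z)\,ds.
\]
The first summand is controlled by \eqref{coefficient}. All $\Pi\ka_j$ are bounded by \eqref{crude}, because letters commute with the dilation up to a factor $1$ or $s$. By \eqref{symbols}, $\tilde h_j-h_j$ is a concentrated profile of size $\mu^{-1}$ plus terms $x_lg$, where $l\neq j$ and $g$ is a concentrated $j$-profile of size $1$. In every case, a factor $x_l$ gains $\mu^{-1}$ when it is attached to the $l$-profile. Proposition \ref{linear}(i) and (ii) therefore give
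\begin{equation}\label{rest}
E_+(\Theta-G)=O(\mu^{-3/2})\quad\text{in }\mca^1.
\end{equation}

For the main term, write $G=\p_1(\gamma\tilde H_1\tilde h_2\tilde h_3)-\tilde H_1\p_1(\gamma\tilde h_2\tilde h_3)$. The product rule and Proposition \ref{linear}(ii) give $E_+G=O(\mu^{-3/2})$ in $\mca^0$. So $E_+\Theta$ has the same bound, and then so does $u_{123}$, by \eqref{system} and Proposition \ref{linear}(iii). Finally,
\[
u_{123}-E_+G=E_+(\Theta-G)+E_+(F_1u_{123})
\]
is $O(\mu^{-3/2})$ in $\mca^1$, by \eqref{rest} and Proposition \ref{linear}(i).
\end{proof}

\subsection{Summation}
\begin{proof}[Proof of Theorem \ref{main}]
We work off the $\Sigma_j$, where $\mcw_{12}$ spans all vector fields. A solution whose third wave is $v_3^{\mu_0}$ lies in $\mca^0$ for $\mu=\mu_0$, by Proposition \ref{nonlinear}, and so is smooth there. By symmetry, $u_{\rm low}$ is smooth.

Decomposing the product $\tilde v_1\tilde v_2\tilde v_3$ over the same boxes gives $E_+(\gamma v_T)=\sum_\mcb\mu^{-3\sigma}E_+G$ plus seven terms. Each of the seven has a smooth factor in its source, and so is smooth by Proposition \ref{linear}(i).

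Put $s=3\sigma+\frac32$, and suppose that $g_\mcb=O(\mu^{-s})$ in $\mca^0$ for each box. Let $\Pi_0$ be a product of smooth fields tangent to $\{Q=0\}$. Then $\Pi_0g_\mcb=O(\mu^{l-s})$ in $H^l_{\loc}$ for every $l$. Take $l>s$. After localization, the part of $\Pi_0\sum g_\mcb$ with frequencies of size $\nu$ has $L^2$ norm at most
\[
C\sum_{\mu\text{ dyadic}}\mu^{-s}\min\{1,(\mu/\nu)^l\}\leq C\nu^{-s}.
\]
Thus $\sum g_\mcb\in IB^s(\{Q=0\})$.

By Proposition \ref{box}, this applies to $U(\mcb)$, to $U(\mcb)-\mu^{-3\sigma}E_+G$, and to the first derivatives of the latter. With \eqref{sum}, we obtain \eqref{goal} with $\{Q=0\}$ in place of $\mcq$. By Lemma \ref{local}, the original functions $u$ and $E_+(\gamma v_T)$ satisfy the same conclusion and are smooth on the backward half of $\{Q=0\}$. This proves the theorem with $\Omega_q=D$.
\end{proof}

\section{Appendix: The Proof of Proposition \ref{normal}}

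\emph{The coordinates.} Choose defining functions $x_j$ of the $\Sigma_j$ that increase toward the future. Their differentials are independent null covectors on $\Gamma$, so $p(dx_i,dx_j)>0$ there for $i\neq j$. Hence $x_i+x_j$ is a time function. After multiplying the $x_j$ by positive functions of $z$, the restriction of $p$ to $N^*\Gamma$ is $\xi_1\xi_2+\xi_1\xi_3+\xi_2\xi_3$. In particular $\Gamma$ is spacelike.

Define $\rho(\exp\zeta)=-\langle\zeta,\zeta\rangle$ for small vectors $\zeta$ normal to $\Gamma$. Then $\rho=4Q+O(|x|^3)$, and $\{\rho=0\}$ is the union of the null geodesics orthogonal to $\Gamma$. By the Gauss lemma the gradient of $\rho$ is tangent to these geodesics. So $\{\rho=0\}$ is characteristic, and it is tangent to $\Sigma_j$ along the generators of $\Sigma_j$ through $\Gamma$. We make three changes of coordinates, each preserving the $\Sigma_j$, to arrange that $\rho=4Q$.

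First multiply $x_j$ by a function of $(x_j,z)$ so that $\rho=x_j^2$ on the $x_j$-axis.

The restriction of $\rho$ to $\Sigma_3$ vanishes to second order on the hypersurface formed by the generators through $\Gamma$, and its quadratic part at $\Gamma$ is $(x_1-x_2)^2$. It is therefore the square of a smooth function. By the first step, this function has the form $x_1-x_2+\ka_3x_1x_2$. Define $\ka_1$ and $\ka_2$ by permuting the indices cyclically, and take
\[
x_1(1+\ka_3x_2),\qquad x_2(1+\ka_1x_3),\qquad x_3(1+\ka_2x_1)
\]
as new coordinates. Now $\rho=4Q$ on each $\Sigma_j$, so $\rho=4Q+\ka x_1x_2x_3$ with $\ka$ smooth.

Finally, $4Q=(x_1-x_2)^2+x_3^2-2x_3(x_1+x_2)$. Subtracting $\frac14\ka x_1x_2$ from both $x_1$ and $x_2$ gives coordinates in which $\rho=4Q$.

\emph{The operator.} Let $\xi_a,\xi_b,\xi_c$ be dual to $a,b,c$. We compute with quadratic forms modulo smooth multiples of $\xi_c^2-4\xi_a\xi_b$, and modulo products of linear forms with the symbols of $\mct$. We must show that $p\equiv0$. The relations
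\[
2a\xi_a\equiv2b\xi_b\equiv-c\xi_c,\qquad\xi_c^2\equiv4\xi_a\xi_b
\]
show that $Q\xi_a\xi_b\equiv0$. They also show that each of
\[
a\xi_a^2,\quad b\xi_b^2,\quad\xi_c^2,\quad a\xi_a\xi_c,\quad c\xi_a\xi_c,\quad b\xi_b\xi_c,\quad c\xi_b\xi_c
\]
is congruent to a multiple of $\xi_a\xi_b$. Since $\Sigma_1$ and $\Sigma_2$ are characteristic, the coefficients of $\xi_a^2$ and $\xi_b^2$ in $p$ are divisible by $a$ and $b$ respectively. Hence
\[
p\equiv C_0\,\xi_a\xi_b+C_1(b,z)\,\xi_a\xi_c+C_2(a,z)\,\xi_b\xi_c.
\]
Evaluate at the covector $dQ$ over $\{Q=0\}$, where $p$ and all the discarded terms vanish. This gives $cC_0=2bC_1+2aC_2$ on $\{Q=0\}$. Setting $a=c=0$ gives $C_1=0$, and setting $b=c=0$ gives $C_2=0$. So $C_0$ vanishes on $\{Q=0\}$.

By the Malgrange division theorem \cite[\S7.5]{H}, $C_0=QC+C'+cC''$ with smooth $C,C',C''$, where $C'$ and $C''$ do not depend on $c$. These two vanish where $ab>0$, and hence to infinite order on $ab=0$. Since $Q\geq|ab|$ where $ab<0$, they too are smooth multiples of $Q$. Thus $C_0$ is a smooth multiple of $Q$, and $p\equiv0$. The resulting factor $\lambda$ is nonzero at $q$, because the symbols of $\mct$ vanish on $N^*\Gamma$ and $p$ does not. The argument applies to any ordering of the indices. \qed

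\end{document}
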